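\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{times,cite,amsmath,amsthm,amssymb}
\newcommand{\upcite}[1]{\textsuperscript{\cite{#1}}}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent\textbf{#1}\par\nopagebreak\vspace{1mm}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\LARGE\bf Dispersive Controlled Alternate Quantum Walks based\\[2mm] Quantum Hash Function with Provable Security}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
We place the secret key of a controlled alternate quantum walk in its dispersion relation and obtain a hash function whose security is proved without any computational assumption. The walk has one particle and a qubit coin, and it is translation invariant. On $8r+4$ sites, with probabilities read to $O(\log(rL))$ binary digits, it separates any two messages of at most $L$ bits except with probability $2^{-r}$. The hash family is almost strongly universal and can be evaluated from polynomially many measurements. Three converse results measure the improvement. Earlier walks with two coin angles, on $N$ sites and read to $p$ digits, have only $O(\log(Np))$ bits of security for long messages. No translation-invariant walk with a qubit coin has more than $O(N\log(Np))$ bits, so the new walk is optimal up to a logarithmic factor, and up to a constant factor at high precision. Finally, a classical random walk on any fixed number of states needs $L^{\Omega(1)}$ digits, exponentially more than the quantum walk.
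\end{quote}

Keyed hash functions are the basic tool of message authentication and privacy amplification. Li et al.\upcite{CIQW} proposed to build them by letting the message control a quantum walk and reading the hash value from the final position distribution. Li, Yang, Bi, Yuan and Xu\upcite{CAQW} reduced the resources to one particle with a qubit coin by introducing controlled alternate quantum walks (CAQW). Later schemes use walks with memory\upcite{Memory}, block control\upcite{Block}, lively walks\upcite{Lively} and Hanoi networks\upcite{Hanoi}. Their aim is security that does not rest on a hard problem, but two things are missing. First, their collision resistance is supported by statistical tests, and we know of no proved collision bound for any of them. Second, it is not known how many digits of the probabilities, and hence how many measurements, a long message requires. Quantum fingerprinting and quantum hashing\upcite{BCWW,AV} do have proofs, but their output is a quantum state whose dimension grows with the message length. Here we present dispersive CAQW (DCAQW), which gives a classical hash value, a proved collision bound and a proved measurement cost on a lattice whose size is independent of the message length.

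Alternate quantum walks, which reuse one qubit coin for both directions, are due to Di Franco, Mc Gettrick and Busch\upcite{AQW}. A walk controlled by a message is a quantum finite automaton, and the closest rigorous work concerns the separation of words by such automata. Belovs, Montoya and Yakary{\i}lmaz\upcite{BMY} showed that one qubit separates any two words with nonzero probability. Chen and Wu\upcite{CW} studied a diagonal phase combined with a small rotation, and expressed the first-order difference of two words as a Laurent polynomial in the phase. Our momentum sectors have a similar form, but we need a quantitative bound at a finite angle, for a phase chosen independently of the words. Chen\upcite{Chen} proved that, in each fixed dimension, there are distinct words whose products are arbitrarily close for all pairs of unitaries. A fixed number of digits, such as the eight decimals of Ref.~\cite{CAQW}, therefore cannot serve all message lengths.

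\head{Results}

\head{DCAQW based quantum hash function}

Throughout, $\log$ has base 2 and messages have at most $L\ge5$ bits. Fix $r\ge1$ and put $n=2r+1$, $N=4n$ and $\omega=e^{2\pi i/n}$. The walker lives on the $N$ sites $(x,y)\in\mathbb Z_4\times\mathbb Z_n$ and carries a coin $\gamma\in\{\up,\dn\}$. The shift $S_x$ increases $x$ by one for the coin $\up$ and decreases it by one for $\dn$, and $S_y$ does the same to $y$. Define
\begin{equation}
\ket{f_{l,k}}=\frac1{\sqrt N}\sum_{x,y}i^{-lx}\omega^{-ky}\ket{x,y},\qquad
\Lambda(z)=\begin{pmatrix}z&0\\0&z^{-1}\end{pmatrix},\qquad
C(\theta)=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}.
\end{equation}
In the momentum sector $\ket{f_{l,k}}\otimes\mathbb C^2$, the shifts $S_x$ and $S_y$ act as $\Lambda(i^l)$ and $\Lambda(\omega^k)$. We replace the phases $\omega^k$ by secret ones. Given $z_1,\dots,z_r$ on the unit circle, set $z_k=1$ for the other $k\in\mathbb Z_n$ and define the dispersive shift
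\begin{equation}
D=\sum_{l,k}\ket{f_{l,k}}\bra{f_{l,k}}\otimes\Lambda(z_k).
\end{equation}
The message bit $b\in\{0,1\}$ selects the step
\begin{equation}\label{step}
U_b=D\,(I\otimes C_b)\,S_x\,(I\otimes C_b),\qquad C_b=C\big((-1)^b\theta\big),\qquad \theta=\tfrac12\arcsin L^{-1/2}.
\end{equation}
With $S_y$ in place of $D$, this is the form of the step in Ref.~\cite{CAQW}. Lemma~\ref{compile} below shows that $D$ is itself a product of ordinary shifts and coins. The initial state is public:
\begin{equation}\label{init}
\ket{\psi_0}=\frac12\ket{f_{0,0}}\ket\up+\frac12\ket{f_{0,r+1}}\ket\dn+\frac1{\sqrt{2r}}\sum_{k=1}^r\ket{f_{1,k}}\ket\up .
\end{equation}
For a message $m=m_1\cdots m_t$, write $U(m)=U_{m_t}\cdots U_{m_1}$ and
\begin{equation}
P_m(x,y)=\sum_\gamma|\bra{x,y,\gamma}U(m)\ket{\psi_0}|^2 .
\end{equation}

The hash function has three further positive integer parameters: the precision $p$, the output length $h$ and the number $R$ of rounding offsets. It is computed in three steps.

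1) Choose the parts of the key independently and uniformly. They are $Q$th roots of unity $z_1,\dots,z_r$, where $Q=2^pL$, an offset $\tau\in\{0,1/R,\dots,(R-1)/R\}$, a binary Toeplitz matrix $T$ of size $h\times N(p+2)$, and a vector $w\in\{0,1\}^h$.

2) Run the walk (\ref{step}) from the state (\ref{init}) on the message $m$.

3) Write each integer $\lfloor2^{p+1}P_m(x,y)+\tau\rfloor$ with $p+2$ bits, and concatenate these into a vector $q_m$. The hash value is $H(m)=Tq_m+w\pmod 2$.

\head{Security of DCAQW based quantum hash function}

The following definition applies to any keyed walk. Two distinct messages form a \emph{$p$-collision} if their final probabilities differ by at most $2^{-p}$ at every site. The \emph{security level} of the walk at precision $p$ is
\begin{equation}
\lambda=-\log\ \max_{m\ne m'}\ \Pr_{\rm key}\,[\,m,m'\text{ form a $p$-collision}\,],
\end{equation}
where the maximum is over messages of at most $L$ bits. In a $p$-collision, the outcomes of $s$ runs on $m$ and on $m'$ have total variation distance at most $sN2^{-p}/2$. No post-processing can then tell the messages apart when $s\ll2^p/N$.

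\begin{theorem}\label{main}
Suppose $2^p>2N\sqrt r$. In DCAQW, any two distinct messages of at most $L$ bits form a $p$-collision with probability at most
\begin{equation}\label{eps}
\varepsilon=\left(\frac{\log(eL)}{2p-2\log(2N\sqrt r)}\right)^{r}.
\end{equation}
In particular, $p=\lceil\log(2eN\sqrt r\,L)\rceil$ gives $\varepsilon\le2^{-r}$.
\end{theorem}

For example, a $4\times257$ lattice and $p=46$ give $\varepsilon\le2^{-128}$ for messages of up to $2^{30}$ bits.

We first show that one momentum sector separates the messages with good probability. Then we show that the position distribution reveals the states of all $r$ keyed sectors. Since $C_b^2=I$, the step acts as $\Lambda(z_k)$ in the sector $(0,k)$. The first two terms of (\ref{init}) are therefore stationary. Put $\sigma=L^{-1/2}$ and $c=\sqrt{1-1/L}$. Since $C(\theta)\Lambda(i)C(\theta)=iC(2\theta)$, the step acts in the sector $(1,k)$ as $V_b(z_k)$, where
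\begin{equation}
V_b(z)=i\Lambda(z)\begin{pmatrix}c&(-1)^b\sigma\\(-1)^b\sigma&-c\end{pmatrix}\in SU(2).
\end{equation}
Let $V(m;z)=V_{m_t}(z)\cdots V_{m_1}(z)$. For fixed $m\ne m'$, let $\Delta(z)=\|V(m;z)-V(m';z)\|$ in operator norm.

\begin{lemma}\label{sector}
If $z$ is uniform on the unit circle and $0<\delta<1$, then
\[
\Pr[\Delta(z)\le2\delta]\le\frac{\log(eL)}{2\log(1/\delta)}.
\]
\end{lemma}

\begin{proof}
We use Jensen's formula, in the spirit of Herman's estimate for matrix products\upcite{Herman}. For a message of length $t\ge1$, the matrix $V(m;z)$ is a Laurent polynomial in $z$ with highest term
\begin{equation}
(iz)^t\,c^{t-1}\begin{pmatrix}c&(-1)^{m_1}\sigma\\0&0\end{pmatrix}.
\end{equation}
Suppose the messages have equal length. Deleting their common prefix does not change $\Delta$, by unitarity, so we may assume $m_1\ne m_1'$. The upper right entry of the difference then has a leading coefficient of modulus $2\sigma c^{t-1}$. If the lengths differ and the larger is $t$, the upper left entry has a leading coefficient of modulus $c^t\ge2\sigma c^{t-1}$, because $L\ge5$.

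As $(1-1/L)^{L-1}\ge1/e$, in both cases some entry has a leading coefficient of modulus at least $2/\sqrt{eL}$. By Jensen's formula, the mean of $\log|f|$ on the unit circle is at least the logarithm of the modulus of the leading coefficient of $f$. Hence
\begin{equation}
\mathbb E\log\frac2{\Delta(z)}\le\frac12\log(eL).
\end{equation}
The variable $\log(2/\Delta)$ is nonnegative, since $\Delta\le2$. Markov's inequality gives the claim.
\end{proof}

The stationary terms of (\ref{init}) now act as reference waves, as in off-axis holography\upcite{LU}.

\begin{lemma}\label{readout}
If $|P_m-P_{m'}|\le\eta$ at every site, then $\sum_{k=1}^r\Delta(z_k)^2\le4rN^2\eta^2$.
\end{lemma}

\begin{proof}
Write $V(m;z_k)\ket\up=\alpha_k\ket\up+\beta_k\ket\dn$, and use primes for $m'$. The difference of two matrices in $SU(2)$ has orthogonal columns of equal length, so
\[
\Delta(z_k)^2=|\alpha_k-\alpha_k'|^2+|\beta_k-\beta_k'|^2 .
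\]
The final coin vector at $(x,y)$ is $N^{-1/2}(\chi_y+i^{-x}\phi_y)$, where
\[
\chi_y=\frac12\big(\ket\up+\omega^{-(r+1)y}\ket\dn\big),\qquad
\phi_y=\frac1{\sqrt{2r}}\sum_{k=1}^r\omega^{-ky}\big(\alpha_k\ket\up+\beta_k\ket\dn\big).
\]
Using $\sum_xi^x=\sum_xi^{2x}=0$ and $r+1\equiv-r\pmod n$, we obtain
\begin{equation}\label{holo}
\frac N4\sum_{x=0}^3i^xP_m(x,y)=\langle\chi_y|\phi_y\rangle
=\frac1{\sqrt{8r}}\sum_{k=1}^r\big(\alpha_k\omega^{-ky}+\beta_k\omega^{-(k+r)y}\big).
\end{equation}
Subtract the same identity for $m'$. On the left, the real and imaginary parts each have modulus at most $N\eta/2$. On the right, the frequencies $1,\dots,2r$ are distinct modulo $n$. Averaging the squared modulus over $y$ gives $(8r)^{-1}\sum_k\Delta(z_k)^2\le N^2\eta^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta=2N\sqrt r\,2^{-p}$. By Lemma~\ref{readout}, a $p$-collision forces $\Delta(z_k)\le\delta$ for every $k=1,\dots,r$. Multiply each $z_k$ by an independent phase whose angle is uniform in $[-\pi/Q,\pi/Q)$. The resulting points $\tilde z_k$ are independent and uniform on the circle. Each factor $V_b$ changes by at most $\pi/Q$, so a $p$-collision implies
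\[
\Delta(\tilde z_k)\le\delta+2\pi L/Q\le2\delta\qquad(k=1,\dots,r).
\]
These $r$ events are independent, and Lemma~\ref{sector} gives (\ref{eps}).
\end{proof}

Step 3) turns this bound into almost strong universality. It uses the standard Toeplitz family\upcite{MNT}, applied to the $N(p+2)$ bits that the walk produces.

\begin{theorem}\label{asu}
Under the hypothesis of Theorem~\ref{main}, let $m\ne m'$. Then $H(m)$ is uniform and independent of $H(m)\oplus H(m')$. The law of $H(m)\oplus H(m')$ is a mixture of the point mass at $0$, with some weight $\varepsilon'\le\varepsilon$, and the uniform law. Hence, for all $H_1,H_2\in\{0,1\}^h$,
\begin{equation}
\Pr[H(m)=H_1,\ H(m')=H_2]\le2^{-h}(2^{-h}+\varepsilon).
\end{equation}
\end{theorem}

\begin{proof}
The vector $w$ makes $H(m)$ uniform and independent of the rest of the key, which determines $H(m)\oplus H(m')=T(q_m\oplus q_{m'})$. The event $q_m=q_{m'}$ implies a $p$-collision, so its probability $\varepsilon'$ is at most $\varepsilon$. Otherwise let $j_0$ be the first position where $q_m$ and $q_{m'}$ differ, and write $T_{ij}=t_{i-j}$. Bit $i$ of $T(q_m\oplus q_{m'})$ is $t_{i-j_0}$ plus a sum of variables of smaller index. These $h$ bits are therefore independent and uniform.
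\end{proof}

Suppose Eve has unlimited computing power, chooses $m$ and learns $H(m)$. This tells her nothing about $(z_1,\dots,z_r,\tau,T)$. She therefore produces the correct hash value of a different message with probability at most $2^{-h}+\varepsilon$. If a fresh $w$ is used for each message, the same bound holds for a forgery attempt after any number of observed hash values, as in Wegman--Carter authentication\upcite{WC}.

\head{Properties of DCAQW based quantum hash function}

The quantities that earlier papers estimate by simulation follow here from Theorem~\ref{asu}. The statements hold for every pair of distinct messages, with probabilities taken over the key.

\head{Diffusion, confusion and uniform distribution}

Flipping, inserting or deleting message bits, so that the message changes, flips each output bit with probability $(1-\varepsilon')/2$. The number of changed bits has mean $(1-\varepsilon')h/2$. Its law is within total variation distance $\varepsilon$ of the binomial law with parameters $(h,1/2)$. Each single hash value is exactly uniform.

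\head{Collision analysis and resistance to birthday attack}

Among $K$ distinct messages chosen independently of the key, two have the same hash value with probability at most $\binom K2(2^{-h}+\varepsilon)$. When $\varepsilon\le2^{-h}$, this is at most twice the birthday bound for an ideal function.

For privacy amplification, let a random message be independent of the key and have min-entropy at least $k$. Two independent copies have equal hash values with probability at most $2^{-k}+2^{-h}+\varepsilon$. By the Cauchy--Schwarz inequality, as in the leftover hash lemma, the hash value is within $\frac12\sqrt{2^h(2^{-k}+\varepsilon)}$ of uniform in total variation, on average over the key.

\head{Evaluation from finitely many measurements}

\begin{theorem}\label{shots}
Let $R\ge2N$. In step 3), replace $P_m$ by the frequencies observed in $s=\lceil2^{2p+3}R^2\ln(2R)\rceil$ independent runs. For every message and all $z_1,\dots,z_r$, the result equals $H(m)$ with probability at least $1-2N/R$. Moreover, Theorem~\ref{asu} holds for the measured hash values with $\varepsilon+2^{-R^2}$ in place of $\varepsilon$.
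\end{theorem}

\begin{proof}
By Hoeffding's inequality, a given frequency has error at least $2^{-p-2}/R$ with probability at most $1/R$. A smaller error changes the rounded integer only if $2^{p+1}P_m(x,y)+\tau$ is at distance less than $1/(2R)$ from an integer. At most one of the $R$ offsets has this property. A union bound over the sites proves the first claim.

Hoeffding's inequality also shows that all $2N$ frequencies for two messages have error below $2^{-p-2}$, except with probability $4N(2R)^{-R^2}\le2^{-R^2}$. When they do, equality of the rounded vectors still implies a $p$-collision. The outcomes are independent of $(T,w)$, so the proof of Theorem~\ref{asu} applies.
\end{proof}

For an evaluation error $\nu$, take $R=\lceil2N/\nu\rceil$. The precision in Theorem~\ref{main} then requires $O(L^2r^5\nu^{-2}\log(r/\nu))$ runs and $O(r\log(rL)+h+\log(1/\nu))$ key bits. The number of runs can be made nearly linear in $L$. With $p=\lceil\log(2eN\sqrt{rL})\rceil$, the ratio in (\ref{eps}) is at most $1-1/(2+\ln L)$. Thus $r=\lceil\lambda(2+\ln L)\rceil$ gives $\varepsilon\le2^{-\lambda}$ with $L\cdot\mathrm{poly}(\lambda,\log L,1/\nu)$ runs.

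\head{Realization by ordinary shifts and coins}

\begin{lemma}\label{compile}
The operator $D$ is exactly a product of at most $4r$ shifts $S_y$, interleaved with position-independent coins that depend only on the key.
\end{lemma}

\begin{proof}
We use Theorem~2 of Haah\upcite{Haah}. It concerns a matrix Laurent polynomial $F(\zeta)$ of degree $d$, with all exponents congruent to $d$ modulo 2, that takes values in $SU(2)$ on the unit circle. It states that $F$ is a constant unitary times $d$ factors $\zeta\Pi_j+\zeta^{-1}(I-\Pi_j)$, where each $\Pi_j$ is a rank-one orthogonal projector.

On the unit circle let $\Phi(u)=n^{-2}|1+u+\dots+u^{n-1}|^2$ be the normalized Fej\'er kernel, and put $A(u)=\sum_{k\in\mathbb Z_n}z_k\Phi(u\omega^{-2k})$. Since $n$ is odd, $\omega^{2k}$ runs through all $n$th roots of unity. Hence $A(\omega^{2k})=z_k$ and $\sum_k\Phi(u\omega^{-2k})=1$, so $|A|\le1$. By the Fej\'er--Riesz theorem, $1-|A|^2=|B|^2$ for a Laurent polynomial $B$ whose exponents, like those of $A$, lie in $[-(n-1),n-1]$. Apply Haah's theorem to
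\[
F(\zeta)=\begin{pmatrix}A(\zeta^2)&-\overline{B(\zeta^2)}\\B(\zeta^2)&\overline{A(\zeta^2)}\end{pmatrix},
\]
which has degree at most $2n-2=4r$. Each factor is $\Lambda(\zeta)$ conjugated by a constant unitary. Substituting $S_y$ for $\Lambda(\zeta)$ gives an operator that acts in the sector $(l,k)$ as $F(\omega^k)=\Lambda(z_k)$.
\end{proof}

\head{Advantages}

We now prove that neither the earlier two-angle walks nor classical random walks can match Theorem~\ref{main}. Both proofs use a counting lemma. Its method is that of the entropy bounds for analytic functions\upcite{KT} and of the pigeonhole constructions of small polynomials with restricted coefficients\upcite{BEK}.

\begin{lemma}\label{count}
For $m\in\{0,1\}^K$ and $1\le j\le J$, let $f_{m,j}$ be an entire function of $a\ge1$ variables, bounded in modulus by $B\ge1$ on the polydisc $\max_i|\xi_i|\le1$. Put $M=\lceil p+\log B\rceil+2a+2$. If $K>2JM^{a+1}$, then there are $m\ne m'$ such that $|f_{m,j}-f_{m',j}|\le2^{-p}$ for all $j$ on the polydisc of radius $1/2$.
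\end{lemma}

\begin{proof}
By Cauchy's estimate, every Taylor coefficient has modulus at most $B$. On the smaller polydisc, the terms with some exponent at least $M$ contribute at most $a2^aB2^{-M}\le2^{-p-3}$. Cover $[-B,B]$ by at most $2^M$ intervals of length $2^{-p-a-2}$. For each $j$ and each of the remaining $M^a$ coefficients, record the intervals containing its real and imaginary parts. The record has at most $2JM^{a+1}$ bits, so two strings $m\ne m'$ share it. Their functions differ by at most $2^a\sqrt2\,2^{-p-a-2}+2\cdot2^{-p-3}<2^{-p}$.
\end{proof}

\head{Comparison with other quantum walks}

\begin{theorem}\label{lower}
Suppose the steps $U_0,U_1$ depend on $\kappa$ key angles in $[0,2\pi]$ and preserve a fixed orthogonal decomposition into $J$ sectors of dimension at most $d$. Suppose each sector involves at most $a$ of the angles. Suppose also that, in each sector, each step is a product of fixed unitaries and at most $g$ factors $e^{i\varphi X}$, where $\varphi$ is a key angle and $X$ is a fixed Hermitian matrix with $\|X\|\le1$. Put
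\[
\ell=2Jd^2\big(p+\lceil\log d\rceil+2a+4\big)^{a+1}+1 .
\]
For every joint distribution of the angles and the initial state, some two distinct messages of length $\ell$ form a $p$-collision with probability at least $(7g\ell)^{-\kappa}$.
\end{theorem}

\begin{proof}
Divide $[0,2\pi]^\kappa$ into $(7g\ell)^\kappa$ equal cubes, and take one of largest probability, with centre $\varphi^*$. Write $\varphi=\varphi^*+\xi/(g\ell)$, so that $|\xi_i|\le1/2$ on this cube. For complex $\xi$ in the unit polydisc, each variable factor has norm at most $e^{1/(g\ell)}$. The entries of $U(m)$ in each sector are therefore bounded by $e$ for all $m\in\{0,1\}^\ell$.

Apply Lemma~\ref{count} to these at most $Jd^2$ entries, each as a function of its own $a$ variables, with precision $p+\lceil\log d\rceil$. We obtain $m\ne m'$ with $\|U(m)-U(m')\|\le2^{-p}$ throughout the cube. The probabilities of a measurement outcome in two unit vectors differ by at most the distance between the vectors. Hence the messages form a $p$-collision on the cube, for every initial state.
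\end{proof}

For the CAQW of Ref.~\cite{CAQW} on $N$ sites, use the momentum sectors and write $C(\theta)=e^{-i\theta Y}Z$ with Pauli matrices $Y,Z$. Then $J=N$ and $d=a=\kappa=g=2$.

\begin{corollary}\label{old}
If $L>8N(p+9)^3$, then the CAQW of Ref.~\cite{CAQW} has security level at most $2\log N+6\log p+O(1)$, however its two angles and its initial state are drawn.
\end{corollary}

Thus that walk needs $Np^3=\Omega(\min\{L,2^{\lambda/2}\})$ to reach level $\lambda$. DCAQW needs only $N=O(\lambda)$ and $p=O(\log(\lambda L))$. Theorem~\ref{lower} likewise gives level $O(\log(Np))$, for messages of length polynomial in $Np$, for the walks of Refs.~\cite{Memory,Block}. Each has two coin angles, and one may take the whole space as a single sector. For Ref.~\cite{Block}, use the all-zero and all-one blocks as the two letters. These statements concern evaluation at finite precision. With exact arithmetic, the hash values of a $p$-collision can still differ, but only if some probability lies within $2^{-p}$ of a rounding threshold.

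Next consider any translation-invariant walk with a qubit coin on a periodic lattice. In each momentum sector, each step is a matrix in $U(2)$ and is described by four Euler angles. Theorem~\ref{lower} applies with $J=N$, $d=2$, $a=8$, $\kappa=8N$ and $g=4$.

\begin{corollary}\label{opt}
Let $N\ge12$, $L>8N(p+21)^9$ and $p\ge3\log(eL)$. Let $\lambda^*$ be the supremum of the security levels of keyed translation-invariant walks with a qubit coin on at most $N$ sites. Then
\begin{equation}
\Big\lfloor\frac{N-4}8\Big\rfloor\log\frac p{\log(eL)}\ \le\ \lambda^*\ \le\ 8N\big(\log N+9\log(p+21)+8\big),
\end{equation}
and DCAQW achieves the lower bound. If also $p\ge\max\{N,\log^2(eL)\}$, then $\lambda^*=\Theta(N\log p)$.
\end{corollary}

\begin{proof}
Theorem~\ref{lower} gives $\lambda^*\le8N\log(28\ell)$ with $\ell=8N(p+21)^9+1$, which implies the upper bound. For the lower bound take $r=\lfloor(N-4)/8\rfloor$ in Theorem~\ref{main}. Since $2N\sqrt r\le L^{3/2}$, the denominator in (\ref{eps}) is at least $p$.
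\end{proof}

\head{Comparison with classical random walks}

A controlled classical walk on $N$ states, including any coin or memory, is a pair of row-stochastic matrices $G_0,G_1$. We allow the whole pair to be the key, and write $G(m)=G_{m_1}\cdots G_{m_t}$. In this section, the norm of a row vector is its $\ell^1$ norm and the norm of a matrix is its largest row norm.

\begin{theorem}\label{classical}
For every $N$ there is $c_N>0$ with the following property. For all sufficiently large $L$, there are distinct messages $m,m'$ of the same length, at most $L$, such that
\[
\|G(m)-G(m')\|\le2^{-L^{c_N}}
\]
for every pair of $N\times N$ stochastic matrices.
\end{theorem}

A classical walk of fixed size thus has security level zero unless $p>L^{c_N}$. It needs $2^{\Omega(L^{c_N})}$ runs to distinguish these two messages. At any fixed security level, DCAQW of fixed size needs $O(\log L)$ digits and $O(L^2)$ runs.

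The reason is that suitable long products of stochastic matrices stay bounded under complex perturbations whose size does not shrink with the length. We prove this with Dobrushin's contraction argument\upcite{Dob}. The support of a matrix is its Boolean pattern of nonzero entries.

\begin{lemma}\label{stable}
Let $X_0,X_1$ be stochastic matrices with the same support $E$ and with nonzero entries at least $\mu$. Suppose $E$ is idempotent under Boolean multiplication. Let $Y_0,Y_1$ be complex matrices that vanish outside $E$, have row sums $1$, and satisfy $\|Y_b-X_b\|\le\mu/2$. Then every product of $Y_0$ and $Y_1$ has norm at most $29/\mu^2$.
\end{lemma}

\begin{proof}
View $E$ as a directed graph, and call a state recurrent if it lies in a closed communicating class. By idempotence, every path of positive length can be replaced by an edge. So each closed class is complete, with loops, and every state has an edge to a recurrent state.

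Let $\pi$ be a complex row vector of sum zero, supported on a closed class. Subtracting $\mu$ from one column of the block of $X_b$ on that class does not change $\pi X_b$. The block remains nonnegative and has row sums $1-\mu$. Hence $\|\pi X_b\|\le(1-\mu)\|\pi\|$ and $\|\pi Y_b\|\le(1-\mu/2)\|\pi\|$. The vector $\pi Y_b$ again has sum zero and is supported on the class. For a recurrent state $i$, the identity
\[
e_iY_{b_1}\cdots Y_{b_t}=e_i+\sum_{j=1}^t(e_iY_{b_j}-e_i)\,Y_{b_{j+1}}\cdots Y_{b_t}
\]
therefore bounds the norm of row $i$ by $1+3\cdot2/\mu\le7/\mu$.

The block of $Y_b$ on the nonrecurrent states has norm at most $1-\mu/2$, and $\|Y_b\|\le2$. Split a nonrecurrent row of the product according to the step at which the recurrent states are entered, if they are entered at all. Its norm is at most $1+\sum_{j\ge0}(1-\mu/2)^j\cdot2\cdot7/\mu\le29/\mu^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
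Implied constants depend only on $N$, and $p$ is a sufficiently large integer.

\emph{Initial words.} Send each word to the list of its Boolean products, over all pairs of Boolean $N\times N$ matrices. This is a homomorphism into a finite semigroup. Two distinct words of equal length have the same image, and some power of that image is idempotent. Taking this power gives words $u_0\ne v_0$ of a common length $\ell$, depending only on $N$. For every key, $G(u_0)$ and $G(v_0)$ have the same idempotent support.

\emph{Scales.} Put
\[
a=2N^2,\qquad \kappa=a(\ell+2)+2,\qquad \Gamma=2\kappa+2\ell+1,\qquad
\delta_j=p^{-\Gamma^j},\qquad K_j=\delta_j^{-\kappa}.
\]
Call a key $j$-regular if none of its $a$ entries lies in $[\delta_{j+1},\delta_j)$. These intervals are disjoint, so every key is $j$-regular for some $j\in\{0,\dots,a\}$.

For $j=0,\dots,a$ we construct distinct words $u_{j+1},v_{j+1}$, each a concatenation of $K_j$ blocks from $\{u_j,v_j\}$. They will satisfy
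\begin{equation}\label{stage}
\|G(u_{j+1})-G(v_{j+1})\|\le N2^{-p}\quad\text{for every $j$-regular key.}
\end{equation}
Fix $j$ and write $\delta=\delta_j$. The $2^{K_j}$ candidate words are distinct, since $u_j$ and $v_j$ are distinct and have equal length. Each consists of $K_0\cdots K_j\le\delta^{-2\kappa}$ blocks from $\{u_0,v_0\}$.

\emph{Cells.} Each entry of a $j$-regular key is large (at least $\delta$) or small (below $\delta^\Gamma$). Every row has a large entry, and we call its first large entry the pivot. Partition $[0,1]$ into intervals of length $\delta^{\ell+1}$. Sort the keys into cells according to which entries are large and which interval contains each large entry. There are $O(\delta^{-a(\ell+1)})$ cells.

In each nonempty cell, choose a key and move its small entries onto the pivots of their rows. This gives stochastic matrices $G_b^*$ whose nonzero entries are at least $\delta$. Define complex matrices $G_b[\xi]$ with one variable $\xi_i$ for each nonpivot entry. A large nonpivot entry is its value in $G_b^*$ plus $2\delta^{\ell+1}\xi_i$. A small entry is $2\delta^\Gamma\xi_i$. The pivots make the row sums equal to $1$. There are at most $a$ variables, and every key in the cell arises from some $\xi$ in the polydisc of radius $1/2$.

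\emph{Boundedness.} Let $\xi$ lie in the unit polydisc, and obtain $\xi^\circ$ by setting the variables of the small entries to zero. Put $X_0=G^*(u_0)$, $X_1=G^*(v_0)$ and $\mu=\delta^\ell$. Let $Y_0,Y_1$ be the same words evaluated at $G_b[\xi^\circ]$. They have row sums $1$, vanish outside the common support of $X_0$ and $X_1$, and satisfy $\|Y_b-X_b\|=O(\delta^{\ell+1})\le\mu/2$. By Lemma~\ref{stable}, all their products have norm at most $B_0=29\delta^{-2\ell}$.

Passing from $\xi^\circ$ to $\xi$ changes each $Y_b$ by $O(\delta^\Gamma)$. Expand a product of $t\le\delta^{-2\kappa}$ blocks in these changes. A term with $k$ changes contains $k+1$ products of the $Y_b$, possibly empty. So the norm is at most
\[
B_0\big(1+O(B_0\delta^\Gamma)\big)^t\le B_0\,e^{O(\delta)}\le2B_0 .
\]

\emph{Counting.} Apply Lemma~\ref{count} to the matrix entries of the candidate words in all cells at once. Here $J=O(\delta^{-a(\ell+1)})$ and $M=O(p+\log B_0)=O(1/\delta)$. Hence $2JM^{a+1}=O(\delta^{1-\kappa})<K_j$, and two candidates satisfy (\ref{stage}).

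\emph{Conclusion.} Take $m=u_{a+1}$ and $m'=v_{a+1}$. Their common length is at most $p^C$, where $C=2\kappa\Gamma^a+1$. Given any key, choose $j$ for which it is $j$-regular. Both messages consist of the same number of blocks from $\{u_{j+1},v_{j+1}\}$. Stochastic matrices have norm $1$, so changing one block at a time and using (\ref{stage}) gives $\|G(m)-G(m')\|\le p^CN2^{-p}$. The theorem follows with $p=\lfloor L^{1/C}\rfloor$ and $c_N=1/(2C)$.
\end{proof}

Table~\ref{cmp} collects the comparisons.

\begin{table}[ht]
\centering
\caption{Resources for Security Level $\lambda$ on Messages of up to $L$ Bits}\label{cmp}
\vspace{1mm}
\begin{tabular}{|l|l|l|}
\hline
Walk & Key of the walk & Size $N$ and precision $p$\\
\hline
Classical random walk & Two stochastic matrices & Needs $p>L^{c_N}$ for fixed $N$\\
\hline
CAQW of Ref.~\cite{CAQW} & Two angles, initial state & Needs $Np^3=\Omega(\min\{L,2^{\lambda/2}\})$\\
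\hline
DCAQW & $O(\lambda)$ phases & $N=O(\lambda)$, $p=O(\log(\lambda L))$ suffice\\
\hline
\end{tabular}
\end{table}

\head{Discussion}

One walker with a qubit coin is enough for unconditionally secure hashing, with a number of sites proportional to the security level and a number of digits logarithmic in the message length. Three changes to CAQW make the proof work: an independent key phase for each of $r$ momenta, coin angles of order $L^{-1/2}$, and two stationary reference waves. Theorem~\ref{lower} shows that many key angles are necessary and that a secret initial state cannot replace them. Corollary~\ref{opt} shows that the lattice size is nearly optimal. Theorem~\ref{classical} shows that interference saves exponentially many digits over a classical random walk of fixed size.

The guarantees are for messages chosen without knowledge of the key, and we make no claim of collision resistance when the key is public. Each message bit costs up to $4r+1$ ordinary shifts, against two in Ref.~\cite{CAQW}. The number of runs is polynomial but large. The comparison with classical walks is at a fixed number of states, and it does not imply an advantage over universal hashing on a digital computer. The two impossibility theorems prove that colliding messages exist, which is what matters against an unbounded adversary, but they do not give an efficient way to find them.

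\end{document}
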